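\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\bP{\mathbb{P}}
\def\bC{\mathbb{C}}
\def\bQ{\mathbb{Q}}
\def\cO{\mathcal{O}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\N{\mathcal{N}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fv{\mathfrak{v}}
\def\lct{\mathrm{lct}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{The equations of almost adjoint embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C20, 13D02; Secondary 14F17, 14F18}
\keywords{Adjoint line bundle, regularity, gaussian map.}

\begin{abstract}
Let $A$ be an ample divisor on a nonsingular complex projective variety $X$ of dimension $n$, and let $\varepsilon>0$. For $m\ge m(n,\varepsilon)$, every divisor at least as positive as $(1+\varepsilon)K_X+mA$ embeds $X$ with Castelnuovo--Mumford regularity bounded in terms of $n$ and $\varepsilon$ only. We also determine, within $n/2$, the multiple of $K_X$ needed for the surjectivity of the $k$-th gaussian map.
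\end{abstract}
\maketitle

\section*{Introduction}

This Note concerns the equations of a nonsingular projective variety $X$ of dimension $n$ embedded by a divisor $cK_X+mA$, where $A$ is only assumed to be ample. By a theorem of Demailly and Siu \cite{jD96,yS96}, $2K_X+mA$ is very ample as soon as $m$ exceeds a constant depending on $n$. Mukai's conjecture predicted that already $K_X+(n+2+p)A$ satisfies property $N_p$. In particular the image would be projectively normal and, for $p\ge 1$, defined by quadrics. This is true if $A$ is very ample \cite{EL93} or base point free \cite{BL25}, but Caucci and Park have recently found counterexamples in every dimension $n\ge 2$ \cite{CP26}.

The problem behind the conjecture survives these examples: for which $c$ are the degrees of the equations and syzygies of $X$ bounded independently of $(X,A)$, once $m$ is larger than a constant? Applying \cite{BL25} to a base point free adjoint divisor \cite{AS95} shows that $c=n+2$ will do. On surfaces one can deduce from \cite{BFPS26} that $c=2$ suffices. We are not aware of any such result for smaller $c$, not even for the Demailly--Siu embeddings of threefolds. The general regularity bounds for nonsingular varieties, such as those of \cite{BEL91a}, involve the degree of $X$ or the degrees of its equations, and so do not help here. We prove that every $c>1$ works, in every dimension.

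\begin{thm}\label{T:main}
Let $n\ge 1$, let $0<\varepsilon\le 1$ be rational, and set
\[
t=\left\lceil \frac{2(n+1)}{\varepsilon}\right\rceil,\qquad
\ell=\binom{n+t}{n},\qquad
m=2n+4+\ell\binom{3n+2\ell-1}{n}.
\]
Let $X$ be a nonsingular projective variety of dimension $n$, $A$ an ample divisor and $L$ a divisor such that $L-(1+\varepsilon)K_X-mA$ is nef. Then $L$ is very ample, the maps
\[
S^qH^0(X,L)\longrightarrow H^0(X,qL)
\]
are surjective for all $q\ge \ell$, and the ideal sheaf of $X\subset \bP H^0(X,L)$ is $(\ell+1)$-regular.
\end{thm}

Thus the homogeneous ideal of $X$ is generated in degrees $\le \ell+1$, and its $p$-th syzygies in degrees $\le \ell+1+p$. For example, if $m\ge m(n)$ then $|2K_X+mA|$ embeds $X$ as an intersection of hypersurfaces of degree at most $\binom{3n+2}{n}+1$. If $\tau A-K_X$ is nef, the theorem applies to the adjoint divisors $K_X+m'A$ with $m'\ge \varepsilon\tau+m$.

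Our second result is about the gaussian maps $\Phi^k_{L,M}$, whose definition is recalled in \S\ref{S:general}. Here a larger multiple of $K_X$ is unavoidable, as was found for curves and $k=1$ in \cite{BEL91b}. We locate this multiple up to an error which does not depend on $k$.

\begin{thm}\label{T:gauss}
Fix $n\ge 1$ and $k\ge 0$.

a) For every rational $c>\frac{k+2+n}{2}$ there is an integer $m=m(n,k,c)$ with the following property. If $A$ is an ample divisor on a nonsingular projective $n$-fold $X$, and $L,M$ are divisors such that $L-cK_X-mA$ and $M-cK_X-mA$ are nef, then $\Phi^k_{L,M}$ is surjective.

b) If $k\ge 1$ and $c<\frac{k+2}{2}$ no such $m$ exists, even for $L=M$.
\end{thm}

The case $k=0$ gives projective normality for $c>1+n/2$. The classical argument, based on a very ample divisor $2K_X+\mu A$, gives (a) for $c=2(k+n)+1$. For $n=2$ part (a) also follows from \cite{BFPS26}, Theorem 7.2, which is proved by means of Bridgeland stability.

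Both theorems are vanishing statements for the ideal of a diagonal. To apply a vanishing theorem one needs divisors which are sufficiently singular along the diagonal, and on $X\times X$ the divisors at our disposal cost a definite multiple of $K_X$. For Theorem \ref{T:main} we pass to a product $X^j$ with many factors and use the determinants $\det(s_a(x_b))$, where the $s_a$ are sections of $2K_X+\mu A$. Their order along the small diagonal grows like $j^{1+1/n}$, whereas its codimension grows like $j$. Hence their log canonical threshold tends to zero, and with it the multiple of $K_X$ to be paid. At a value of $j$ where the threshold reaches a new minimum, the multiplier ideal is exactly the ideal of the small diagonal. For Theorem \ref{T:gauss} we stay on $X\times X$ and produce a nef divisor on the blow-up of the diagonal as the determinant of a bundle of jets.

The use of Kawamata--Viehweg vanishing on this blow-up comes from \cite{BEL91a}. The idea of realizing the ideal of a diagonal as a multiplier ideal is used for abelian varieties in \cite{LPP11}. The ideal generated by the determinants above plays a central role in \cite{mH01}, and log canonical thresholds of such determinants appear, for a different purpose, in \cite{rB13}.

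Theorem \ref{T:main} stops short of Mukai's original prediction in two respects. It bounds the degrees of the syzygies without asserting that they are linear, and it does not cover $\varepsilon=0$. The latter case would include a bound for the very ampleness of $K_X+mA$ depending only on $n$, which as far as we know is open for $n\ge 3$.

In \S\ref{S:general} we fix notation and collect the results we quote. In \S\ref{S:alternants} we study the ideal generated by the determinants. Theorem \ref{T:main} is proved in \S\ref{S:mult} and Theorem \ref{T:gauss} in \S\ref{S:gauss}. The ground field is $\bC$.

\section{Generalities on diagonals and adjoint divisors}\label{S:general}

Throughout, $X$ is a nonsingular irreducible projective variety of dimension $n$. We use the same symbol for a divisor and for its line bundle. Let $\Delta_j\subset X^j$ be the small diagonal, and put $\Delta=\Delta_2$. By the K\"unneth formula, the restriction of sections of $L_1\boxtimes\cdots\boxtimes L_j$ to $\Delta_j$ is the multiplication map
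\begin{equation}\label{E:mult}
H^0(X,L_1)\otimes\cdots\otimes H^0(X,L_j)\longrightarrow H^0(X,L_1+\cdots+L_j).
\end{equation}
Since $\I_\Delta^k/\I_\Delta^{k+1}=S^k\Omega^1_X$, restriction also defines the \emph{$k$-th gaussian map} \cite{jW92}:
\[
\Phi^k_{L,M}: H^0(X\times X,\I_\Delta^k\otimes (L\boxtimes M))\longrightarrow H^0(X,S^k\Omega^1_X\otimes L\otimes M).
\]
For $k=0$ it is the multiplication map. The long exact cohomology sequences give:

\begin{lemma}\label{L:criterion}
If $H^1(X^j,\I_{\Delta_j}\otimes(L_1\boxtimes\cdots\boxtimes L_j))=0$ then \eqref{E:mult} is surjective. If $H^1(X\times X,\I_\Delta^{k+1}\otimes(L\boxtimes M))=0$ then $\Phi^k_{L,M}$ is surjective.
\end{lemma}

We will say that a divisor $H$ \emph{separates length $\ell$} if $H^0(X,H)\to H^0(\xi,H_{|\xi})$ is surjective for every finite subscheme $\xi\subset X$ of length $\le\ell$. In other words $H$ is $(\ell-1)$-very ample. If $\ell\ge 2$ such an $H$ is very ample.

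Let $A$ be ample. By Mori's cone theorem $K_X+(n+1)A$ is nef (\cite{rL04}, \S 1.5). Moreover, by \cite{jD96}, the divisor $2K_X+\mu A$ generates simultaneous jets of orders $s_1,\dots,s_r$ at any $r$ distinct points provided that
\[
\mu\ge 2+\sum_{i=1}^r\binom{3n+2s_i-1}{n}.
\]
A subscheme of length $\le \ell$ is contained in the $\ell$-th infinitesimal neighbourhood of at most $\ell$ points. Therefore:

\begin{lemma}\label{L:demailly}
Put $\mu(n,\ell)=2+\ell\binom{3n+2\ell-1}{n}$. For every ample $A$, the divisor $2K_X+\mu(n,\ell)A$ separates length $\ell$.
\end{lemma}

For multiplier ideals we refer to \cite{rL04}, Chapter 9. Let $\fa$ be a nonzero ideal sheaf on a nonsingular variety $V$. The log canonical threshold $\lct_x(\fa)$ is the least $c>0$ such that $\J(\fa^c)$ is nontrivial at $x$, and is $\infty$ if $\fa$ is trivial at $x$. We will use the following facts. The first three are seen on log resolutions and the last one is Nadel's vanishing theorem.

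\begin{itemize}
\item[(i)] $\lct_x(\fa)$ is rational or infinite, and depends only on the analytic germ of $\fa$ at $x$. The ideal $\J(\fa^c)$ depends only on the orders of $\fa$ along the prime divisors over $V$.
\item[(ii)] If $\fa\subset\cO_V$ and $\fa'\subset\cO_{V'}$, then the product of their pullbacks to $V\times V'$ has threshold $\min\{\lct_x(\fa),\lct_{x'}(\fa')\}$ at $(x,x')$.
\item[(iii)] If $\lct_x(\fa)\ge c$ for all $x\in V$, then $\J(\fa^c)$ is the radical ideal of the closed set $\{x:\lct_x(\fa)=c\}$.
\item[(iv)] If $V$ is projective, $\fa\otimes\cO_V(D)$ is globally generated and $N$ is a divisor such that $N-cD$ is ample, then $H^i(V,\J(\fa^c)\otimes\cO_V(K_V+N))=0$ for all $i>0$.
\end{itemize}

\section{The ideal of alternants}\label{S:alternants}

Let $j\ge 1$. For an affine open set $U\subset X$ consider the ideal of $\cO(U^j)$ generated by the \emph{alternants}
\[
[f_1,\dots,f_j]=\det\big(f_a(x_b)\big)_{1\le a,b\le j},\qquad f_1,\dots,f_j\in\cO(U).
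\]
Dividing all the $f_a$ by a function $g$ divides the alternant by $\prod_b g(x_b)$, so these ideals are compatible with the passage to a principal open subset of $U$. A finite subset of $X$ lies in an affine open set, and a finite subset of two affine open sets lies in an open set which is principal in both. Hence we obtain a nonzero ideal sheaf $\fv_j\subset\cO_{X^j}$. Note that $\fv_1=\cO_X$.

\begin{lemma}\label{L:local}
a) The threshold $c_j=\lct_{(y,\dots,y)}(\fv_j)$ depends only on $n$ and $j$, and not on $y\in X$.

b) Suppose that the coordinates of $x\in X^j$ take $r$ distinct values, with multiplicities $j_1,\dots,j_r$. Then $\lct_x(\fv_j)=\min\{c_{j_1},\dots,c_{j_r}\}$.

c) If $t\ge 1$ and $\ell=\binom{n+t}{n}$ then $c_\ell<\frac{n+1}{t}$.
\end{lemma}

\begin{proof}
a) Choose local parameters $z_1,\dots,z_n\in\cO(U)$ at $y$. Every $f\in\cO(U)$ agrees with a polynomial in the $z_i$ to arbitrarily high order at $y$. By multilinearity and Krull's intersection theorem, the ideal generated by $\fv_j$ in the analytic local ring at $(y,\dots,y)$ is generated by the alternants of monomials in $z_1,\dots,z_n$. So the analytic germ of $\fv_j$ depends only on $n$ and $j$, and we apply (i).

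b) Let $y_1,\dots,y_r\in U$ be the distinct values and let $\{1,\dots,j\}=S_1\cup\dots\cup S_r$ be the corresponding partition. Write $X^j=X^{S_1}\times\cdots\times X^{S_r}$. By (ii) it is enough to show that, at $x$, the ideal $\fv_j$ is the product of the pullbacks of $\fv_{j_1},\dots,\fv_{j_r}$. The Laplace expansion shows that it is contained in this product.

For the other inclusion choose $f\in\cO(U)$ taking distinct values at $y_1,\dots,y_r$, and consider the elements
\[
g_i=\prod_{b\notin S_i}\big(f-f(x_b)\big)\in \cO(U)\otimes_\bC\cO(U^j).
\]
Evaluating the first factor at $x_b$ we get functions $g_i(x_b)\in\cO(U^j)$, which are zero if $b\notin S_i$ and are units at $x$ if $b\in S_i$. Given $f_{i,1},\dots,f_{i,j_i}\in\cO(U)$ for each $i$, form the $j\times j$ matrix whose rows are the values of the $g_if_{i,a}$ at $x_1,\dots,x_j$. By multilinearity its determinant belongs to $\fv_j$. On the other hand the matrix is block diagonal, so its determinant is a unit at $x$ times $\prod_i[f_{i,1},\dots,f_{i,j_i}]$.

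c) An alternant of monomials is zero unless the monomials are distinct, and it is homogeneous of degree equal to the sum of their degrees. There are exactly $\ell$ monomials of degree $\le t$ in $n$ variables. After homogenizing them to degree $t$, each of the $n+1$ variables has average exponent $t/(n+1)$. Hence
\begin{equation}\label{E:average}
\sum_{|\alpha|\le t}|\alpha|=\frac{n\,t\,\ell}{n+1}.
\end{equation}
It follows that $\fv_\ell$ vanishes at least to this order at every point of $\Delta_\ell$, and therefore along the exceptional divisor of the blow-up of $\Delta_\ell$. The log discrepancy of this divisor is $\mathrm{codim}\,\Delta_\ell=n(\ell-1)$. Thus
\[
c_\ell\le \frac{n(\ell-1)(n+1)}{n\,t\,\ell}<\frac{n+1}{t}. \qedhere
\]
\end{proof}

We do not need to know the numbers $c_j$ any more precisely.

\begin{prop}\label{P:diagonal}
Let $t\ge 1$ and $\ell=\binom{n+t}{n}$. There are an integer $j$ with $2\le j\le \ell$ and a positive rational number $c<\frac{n+1}{t}$ such that
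\[
\J(\fv_j^{\,c})=\I_{\Delta_j}.
\]
\end{prop}

\begin{proof}
Let $j$ be the least integer such that $c_j\le c_\ell$, and let $c=c_j$. Then $j\le \ell$, and $j\ge 2$ because $c_1=\infty$. We have $c<(n+1)/t$ by Lemma \ref{L:local}(c), and $c_i>c$ for all $i<j$ by the choice of $j$. At a point outside $\Delta_j$ all the multiplicities $j_1,\dots,j_r$ are smaller than $j$. So, by Lemma \ref{L:local}(a) and (b), the threshold of $\fv_j$ is equal to $c$ at every point of $\Delta_j$ and is larger than $c$ everywhere else. We conclude by (iii).
\end{proof}

It remains to compare $\fv_j$ with the base ideal of a linear system. Given a divisor $H$, let $\fb_j(H)\subset\cO_{X^j}$ be the base ideal of the space of sections
\[
\det\big(s_a(x_b)\big)\in H^0(X^j,H^{\boxtimes j}),\qquad s_1,\dots,s_j\in H^0(X,H).
\]

\begin{lemma}\label{L:base}
If $H$ separates length $j$ then $\J(\fb_j(H)^c)=\J(\fv_j^{\,c})$ for all $c>0$.
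\end{lemma}

\begin{proof}
Put $R=\bC[[s]]$. The order of an ideal along a prime divisor on a nonsingular model of $X^j$ is its order along a general arc transversal to the divisor. By (i) it therefore suffices to show that $\fb_j(H)$ and $\fv_j$ have the same pullback under every arc
\[
\gamma=(\gamma_1,\dots,\gamma_j):\mathrm{Spec}(R)\longrightarrow X^j
\]
whose components $\gamma_b$ are pairwise distinct.

Choose an affine open set $U$ which contains the points $\gamma_b(0)$ and on which $H$ is trivial, and regard the sections of $H$ as functions on $U$. Let $B$ be the image of the homomorphism of $R$-algebras
\[
\cO(U)\otimes_\bC R\longrightarrow R^j,\qquad f\longmapsto(\gamma_1^*f,\dots,\gamma_j^*f).
\]
It is a free $R$-module, of rank $j$ because the $\gamma_b$ are distinct. Hence $B/sB$, being a quotient of $\cO(U)$, is the ring of a subscheme $\xi\subset U$ of length $j$. The sections of $H$ span $\cO_\xi$, so by Nakayama's lemma they generate the $R$-module $B$. Consequently the pullbacks of $\fb_j(H)$ and of $\fv_j$ both coincide with the image of $\bigwedge^jB\to\bigwedge^jR^j=R$.
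\end{proof}

\section{The multiplication maps on $X$}\label{S:mult}

Theorem \ref{T:main} is a special case of the following statement.

\begin{prop}\label{P:main}
Let $t\ge 1$ and $\ell=\binom{n+t}{n}$. Suppose that $H$ separates length $\ell$ and that $L$ is an ample divisor such that
\[
L-K_X-\tfrac{n+1}{t}\,H
\]
is nef. Then $S^qH^0(X,L)\to H^0(X,qL)$ is surjective for all $q\ge\ell$, the divisor $L$ is very ample, and the ideal sheaf of $X\subset\bP H^0(X,L)$ is $(\ell+1)$-regular.
\end{prop}

\begin{proof}
Take $j$ and $c$ as in Proposition \ref{P:diagonal}. Given $q\ge j$, put
\[
L_1=\dots=L_{j-1}=L,\qquad L_j=(q-j+1)L.
\]
Since $H$ is very ample and $c<(n+1)/t$, each $L_i-K_X-cH$ is ample. The sheaf $\fb_j(H)\otimes H^{\boxtimes j}$ is globally generated, and $\J(\fb_j(H)^c)=\I_{\Delta_j}$ by Lemma \ref{L:base} and Proposition \ref{P:diagonal}. So (iv) gives:
\[
H^1(X^j,\I_{\Delta_j}\otimes(L_1\boxtimes\cdots\boxtimes L_j))=0.
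\]
Write $R_q=H^0(X,qL)$. By Lemma \ref{L:criterion} we have, in the ring $\bigoplus R_q$:
\[
R_q=R_1^{\,j-1}\cdot R_{q-j+1}\qquad\text{for all } q\ge j.
\]
For $q=j$ this says that $R_j=R_1^{\,j}$. For $q>j$ it implies that $R_q=R_1\cdot R_{q-1}$, because $j\ge 2$. By induction $R_q=R_1^{\,q}$ for all $q\ge j$, which proves the first assertion.

For large $q$ the divisor $qL$ is very ample. As $R_q=R_1^{\,q}$, the system $|L|$ has no base points and the embedding by $|qL|$ factors through the morphism defined by $|L|$. Hence $L$ is very ample.

Let $\bP=\bP H^0(X,L)$. We must show that $H^i(\bP,\I_X(\ell+1-i))=0$ for all $i\ge 1$. For $i=1$ this is the first assertion with $q=\ell$. For $i\ge 2$ we have $H^i(\bP,\cO_\bP(\ell+1-i))=0$, so the group in question is a quotient of $H^{i-1}(X,(\ell+1-i)L)$. This is zero if $i>n+1$. If $i\le n+1$ then $\ell+1-i\ge \ell-n\ge 1$, and it is zero by Kodaira vanishing because $L$ and $L-K_X$ are ample.
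\end{proof}

Taking $H=L$ and $t=2n+2$ we obtain a statement in which no auxiliary polarization appears. It applies for instance to bicanonical embeddings, and to varieties with $-K_X$ nef.

\begin{cor}\label{C:veryample}
Let $\ell=\binom{3n+2}{n}$. If $L$ is $(\ell-1)$-very ample and $L-2K_X$ is nef, then the ideal sheaf of $X\subset\bP H^0(X,L)$ is $(\ell+1)$-regular.
\end{cor}

\begin{proof}[Proof of Theorem \ref{T:main}]
Put $\mu=\mu(n,\ell)$, so that $m=\mu+2(n+1)$. By Lemma \ref{L:demailly} the divisor $H=2K_X+\mu A$ separates length $\ell$. Write $L=(1+\varepsilon)K_X+mA+P$, where $P$ is a nef $\bQ$-divisor. Since $K_X+(n+1)A$ is nef and $m>(1+\varepsilon)(n+1)$, the divisor $L$ is ample. Let $\lambda=(n+1)/t$, so that $0\le\varepsilon-2\lambda\le 1$ and $\lambda\le 1/2$. Then
\[
L-K_X-\lambda H=(\varepsilon-2\lambda)\big(K_X+(n+1)A\big)+\big(m-\lambda\mu-(\varepsilon-2\lambda)(n+1)\big)A+P
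\]
is nef, and Proposition \ref{P:main} applies.
\end{proof}

\section{The gaussian maps on $X$}\label{S:gauss}

Let $Y\to X\times X$ be the blow-up of $\Delta$, with exceptional divisor $\Lambda$ and projections $q_1,q_2:Y\to X$. For a $\bQ$-divisor $D$ on $X$ put $D_i=q_i^*D$. We write $K=K_X$, so that
\[
K_Y=K_1+K_2+(n-1)\Lambda.
\]
The next proposition is a two-point version of the classical computation of the class of a Wronskian.

\begin{prop}\label{P:nef}
Let $t\ge 1$ and $\ell=\binom{n+t}{n}$. If $H$ separates length $2\ell$ then the $\bQ$-divisor
\[
H_1+H_2-\Lambda+\frac{t}{n+1}\,(K_1+K_2-2\Lambda)
\]
is nef on $Y$.
\end{prop}

\begin{proof}
Let $\Gamma_1,\Gamma_2\subset Y\times X$ be the graphs of $q_1,q_2$, and let $Z=\Gamma_1\cup\Gamma_2$, with ideal $\I=\I_{\Gamma_1}\cap\I_{\Gamma_2}$. The graphs are disjoint over $Y\setminus\Lambda$. Near a point of $Z$ lying over $\Lambda$ choose local coordinates $z_1,\dots,z_n$ on $X$. After renumbering them we have $q_2^*z_i-q_1^*z_i=a_ie$, where $e$ is a local equation of $\Lambda$, the $a_i$ are regular and $a_1=1$. Put
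\[
v_1=z_1-q_1^*z_1,\qquad v_i=z_i-q_1^*z_i-a_iv_1\quad(i\ge 2).
\]
Then $\I_{\Gamma_1}=(v_1,v_2,\dots,v_n)$ and $\I_{\Gamma_2}=(v_1-e,v_2,\dots,v_n)$, whence
\begin{equation}\label{E:local}
\I=\big(v_1(v_1-e),v_2,\dots,v_n\big).
\end{equation}
Thus $Z$ is a local complete intersection, it is finite and flat of degree two over $Y$, and $\Gamma_1\cap\Gamma_2\cong\Lambda$ as schemes. The conormal sheaf $\N=\I/\I^2$ is locally free of rank $n$ on $Z$, and $\I^d/\I^{d+1}=S^d\N$. By \eqref{E:local} the determinant of the natural map $\N_{|\Gamma_i}\to\I_{\Gamma_i}/\I^2_{\Gamma_i}=q_i^*\Omega^1_X$ is $\pm e$. Therefore, identifying $\Gamma_i$ with $Y$:
\begin{equation}\label{E:conormal}
c_1(\N_{|\Gamma_i})=K_i-\Lambda.
\end{equation}

Let $\pi:Y\times X\to Y$ be the projection. If $\mathcal E$ is locally free of rank $r$ on $Z$, the exact sequence
\[
0\to\mathcal E\to\mathcal E_{|\Gamma_1}\oplus\mathcal E_{|\Gamma_2}\to\mathcal E_{|\Lambda}\to 0
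\]
gives
\begin{equation}\label{E:push}
c_1(\pi_*\mathcal E)=c_1(\mathcal E_{|\Gamma_1})+c_1(\mathcal E_{|\Gamma_2})-r\Lambda.
\end{equation}
Now pull $H$ back to $Y\times X$ from the second factor and consider
\[
\mathcal P=\pi_*\big(H\otimes\cO_{Y\times X}/\I^{t+1}\big).
\]
It has a filtration with locally free quotients $\pi_*(H\otimes S^d\N)$, $0\le d\le t$, so it is locally free of rank $2\ell$. Its fibre at $y\in Y$ is $H^0(X,H\otimes\cO_X/\I_{Z_y}^{t+1})$. Since $H$ separates length $2\ell$, the evaluation map $H^0(X,H)\otimes\cO_Y\to\mathcal P$ is surjective. In particular $c_1(\mathcal P)$ is nef.

Let $r_d$ be the rank of $S^d\N$. By \eqref{E:conormal} and \eqref{E:push}:
\[
c_1(\mathcal P)=\sum_{d=0}^t\Big(r_d\,(H_1+H_2-\Lambda)+\frac{d\,r_d}{n}\,(K_1+K_2-2\Lambda)\Big).
\]
We have $\sum r_d=\ell$ and, by \eqref{E:average}, $\sum d\,r_d=nt\ell/(n+1)$. So the divisor in the statement is $c_1(\mathcal P)/\ell$.
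\end{proof}

\begin{cor}\label{C:nef}
For every rational $\theta>1/2$ there is an integer $\nu=\nu(n,\theta)$ such that, for every ample $A$ on $X$, the $\bQ$-divisor
\[
(\theta K+\nu A)_1+(\theta K+\nu A)_2-\Lambda
\]
is nef on $Y$.
\end{cor}

\begin{proof}
Let $u\ge 1$ be an integer. Apply Proposition \ref{P:nef} with $t=(n+1)u$ and $H=2K+\mu A$, where $\mu=\mu(n,2\ell)$. Dividing by $2u+1$ we find that $D_1+D_2-\Lambda$ is nef, where
\[
D=\frac{u+2}{2u+1}\,K+\frac{\mu}{2u+1}\,A.
\]
Choose $u$ so that $(u+2)/(2u+1)\le\theta$. As $K+(n+1)A$ is nef, so is $\theta K+\nu A-D$ for any $\nu\ge\mu+(n+1)\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gauss}]
a) Put $\theta=(c-1)/(n+k)$. The hypothesis on $c$ means that $\theta>1/2$. Let $\nu=\nu(n,\theta)$, $D=\theta K+\nu A$ and $m=(n+k)\nu+1$. The $\bQ$-divisors
\[
L'=L-K-(n+k)D,\qquad M'=M-K-(n+k)D
\]
are ample, since $L'=(L-cK-mA)+A$ and likewise for $M'$. On $Y$ we have:
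\[
L_1+M_2-(k+1)\Lambda=K_Y+(n+k)(D_1+D_2-\Lambda)+L'_1+M'_2.
\]
Here $D_1+D_2-\Lambda$ is nef by Corollary \ref{C:nef}, and $L'_1+M'_2$ is nef and big. The Kawamata--Viehweg theorem gives
\[
H^1(X\times X,\I_\Delta^{k+1}\otimes(L\boxtimes M))=H^1(Y,L_1+M_2-(k+1)\Lambda)=0,
\]
and $\Phi^k_{L,M}$ is surjective by Lemma \ref{L:criterion}.

b) Let $C$ be a hyperelliptic curve of genus $g\ge 2$, let $h$ be the class of its $g^1_2$ and let $W\sim(g+1)h$ be the sum of its $2g+2$ Weierstrass points. For $b\ge 0$ the invariant sections of $bh$ come from $\cO_{\bP^1}(b)$ and the anti-invariant ones vanish on $W$. Hence
\begin{equation}\label{E:rank}
\mathrm{rank}\,\big[H^0(C,bh)\to H^0(W,bh_{|W})\big]=\min\{b+1,\,2g+2\}.
\end{equation}
Put
\[
a=\left\lfloor\frac{(k+2)(g+1)}{2}\right\rfloor-1,\qquad G=ah,\qquad b=2a-k(g+1),
\]
so that $2g-1\le b\le 2g$. Consider the line bundle $\mathcal L=(G\boxtimes G)(-k\Delta)$ on $C\times C$. The map $\Phi^k_{G,G}$ is the restriction of its sections to $\Delta$. The graph $\Gamma$ of the hyperelliptic involution meets $\Delta$ transversally along $W$, and
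\[
\mathcal L_{|\Gamma}=\cO_C(bh),\qquad \mathcal L_{|\Delta}=\cO_C\big((b+2kg)h\big).
\]
Applying \eqref{E:rank} on $\Gamma$, we see that the restriction of $H^0(C\times C,\mathcal L)$ to $W$ has rank at most $2g+1$. Applying it on $\Delta$, and using $k\ge 1$, we see that the restriction of $H^0(\Delta,\mathcal L_{|\Delta})$ to $W$ has rank $2g+2$. Therefore $\Phi^k_{G,G}$ is not surjective.

Now fix $c<(k+2)/2$ and $m$. Let $X=C\times\bP^{n-1}$, $A=\cO_C(p)\boxtimes\cO(1)$ for some $p\in C$, and $L=G\boxtimes\cO(d)$. Since $\deg G\ge(k+2)(g+1)-3$, the divisor $L-cK_X-mA$ is nef if $g$ and $d$ are large. Gaussian maps commute with restriction to a curve $C\times\{\mathrm{pt}\}$. Moreover the restriction
\[
H^0(X,S^k\Omega^1_X\otimes L^2)\longrightarrow H^0(C,\omega_C^k\otimes G^2)
\]
is surjective, because $(\omega_C^k\otimes G^2)\boxtimes\cO(2d)$ is a direct summand of $S^k\Omega^1_X\otimes L^2$. If $\Phi^k_{L,L}$ were surjective then $\Phi^k_{G,G}$ would be surjective too, a contradiction.
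\end{proof}

\end{document}
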